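\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\rDgm}{\widetilde{\mathrm{D}}\mathrm{gm}}
\newcommand{\dd}{{\backslash\!\backslash}}
\newcommand{\uu}{{/\!/}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Parametrized Alexander Duality by Cutting and Coning}
\author{Claude}
\date{Autonomous unpublished manuscript}

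\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Kali\v{s}nik's Alexander duality theorem for parametrized homology. For a compact set $X\subset\RR^n\times\RR$ with locally contractible level sets and slices, the theorem recovers the reduced parametrized homology of the complement from the parametrized homology of $X$. We apply classical Alexander duality only in the ambient space $\RR^{n+1}$. Cycles are then carried to the level sets by cutting them with hyperplanes, and carried back by attaching cones. The argument is the same in every degree and requires neither duality for manifolds with boundary nor cohomology with compact supports.
\end{abstract}

\section{Introduction}

Many shapes that arise from data depend on a real parameter, such as time. The homology at each separate instant does not tell us which features at one instant are continued at another. Levelset zigzag persistence, due to Carlsson, de Silva and Morozov \cite{CdSM}, supplies this information by comparing two level sets inside the slice between them. Combined with the rectangle measures of Chazal et al.\ \cite{CdSGO}, it leads to \emph{parametrized homology} \cite{CdSKM}, which consists of four persistence diagrams in each degree.

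The classical duality theorems have counterparts for persistence diagrams. Cohen-Steiner et al.\ \cite{CEH} treat Poincar\'e and Lefschetz duality. Edelsbrunner and Kerber \cite{EK} treat Alexander duality for two parts of a sphere that meet in a manifold. Kali\v{s}nik \cite{K} proves the version that concerns us here (see also her thesis \cite{Kthesis}). She considers a compact set $X\subset\RR^n\times\RR$ with locally contractible level sets and slices, together with its complement $Y$. Her theorem says that the diagrams of $X$ in degree $j$, when defined, are the reduced diagrams of $Y$ in degree $n-j-1$, with the four types exchanged in pairs. Adams and Carlsson \cite{AC} use this duality to study evasion in mobile sensor networks.

Our aim is a simpler proof of this theorem in its full generality. The difficulty is that a level set lies in an $n$-dimensional space and a slice in an $(n+1)$-dimensional one, so their dualities have to be compared. In \cite{K} this is done with Poincar\'e--Lefschetz duality for a slice of $Y$, which is a noncompact manifold with boundary. Its compactly supported cohomology and that of its boundary are computed as colimits, using three nested systems of neighborhoods and an exhaustion by balls. The degree $j=n-1$ needs a separate argument, and the Diamond Principle of Carlsson and de Silva \cite{CdS} finishes the proof.

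We instead take the complement of every level set and every slice of $X$ in the \emph{whole} of $\RR^{n+1}$. There is then only one duality, the textbook one, with its usual naturality under inclusions. What remains is to relate these large complements to the level sets and slices of $Y$, and this takes two elementary operations:
\begin{itemize}
\item \emph{cutting} a cycle in a large complement with a hyperplane gives a cycle in a level set of~$Y$;
\item \emph{coning} off both ends of a homology in a slice of $Y$ gives a cycle in the large complement, since there is a free half-space on either side.
\end{itemize}
A computation of pushouts of one-dimensional vector spaces then yields the theorem.

Several ingredients have earlier sources. The reduction to one three-term exact sequence for each slice is Kali\v{s}nik's \cite[Lemma 3.6]{K}; our contribution is the way this sequence is obtained. Lemma~\ref{cone}(i) is the classical suspension argument for complements, as used by Dold \cite{Dold}. The pushout step is a reflection functor of Bernstein, Gelfand and Ponomarev \cite{BGP}, and it reproves the case of the Diamond Principle that we need. Passing from a zigzag of subsets of one Euclidean space to the zigzag of their complements is also a known computational device; see Dey and Hou \cite{DH} for embedded complexes and Lanners \cite{Lanners} for binary videos.

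\section{Background}

Homology and cohomology are singular, with coefficients in a fixed field $\kk$. Reduced homology is computed from the augmented chain complex. The definitions in this section are those of \cite{CdSGO,CdSKM,K}.

\subsection{Persistence diagrams}

A \emph{decorated point} is a bounded real interval of positive length, each end of which may be open or closed. A \emph{rectangle} is a set $R=[a,b]\times[c,d]$ with real $a<b<c<d$. It contains the decorated point $J$ if $[b,c]\subset J\subset(a,d)$. A \emph{decorated persistence diagram} is a multiset of decorated points with finitely many in each rectangle.

\begin{Definition}
A \emph{finite r-measure} assigns a nonnegative integer to each rectangle, in such a way that the values add when a rectangle is divided in two by a horizontal or vertical line.
\end{Definition}

By the Equivalence Theorem of \cite{CdSGO}, counting points in rectangles is a bijection from decorated persistence diagrams to finite r-measures. In particular, equal measures have equal diagrams.

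\subsection{Parametrized homology}

Let $\XX=(X,p)$ be a space with a continuous function $p\colon X\to\RR$. For a closed interval $I$ put $X_I=p^{-1}(I)$. We write $X_s^t$, $X_{\le t}$ and $X_{\ge s}$ when $I$ is $[s,t]$, $(-\infty,t]$ and $[s,\infty)$, respectively. The sets $X_s^t$ with $s<t$ are the \emph{slices}, and the sets $X_t=X_t^t$ are the \emph{level sets}. A rectangle $R=[a,b]\times[c,d]$ gives a diagram of inclusions
\[
\XX_R:\qquad X_a\to X_a^b\leftarrow X_b\to X_b^c\leftarrow X_c\to X_c^d\leftarrow X_d .
\]
We number its positions $1,\dots,7$, so that the level sets occupy the odd positions.

Applying homology or cohomology produces a \emph{zigzag module}. The \emph{interval module} $\II[l,r]$ has $\kk$ in positions $l,\dots,r$, identity maps between these copies, and $0$ elsewhere. Every zigzag module $\VV$ is a direct sum of interval modules, and the multiplicity $\langle[l,r]\mid\VV\rangle$ of $\II[l,r]$ does not depend on the decomposition (Gabriel \cite{Gabriel}; for arbitrary dimension see \cite[Section 2.1]{CdSKM}).

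There are exactly four intervals whose set of odd positions is $\{3,5\}$. Their multiplicities are denoted by
\begin{align*}
{}_j\mu_\XX^{\dd}(R)&=\langle[2,5]\mid\HH_j(\XX_R)\rangle, &
{}_j\mu_\XX^{\vee}(R)&=\langle[2,6]\mid\HH_j(\XX_R)\rangle,\\
{}_j\mu_\XX^{\uu}(R)&=\langle[3,6]\mid\HH_j(\XX_R)\rangle, &
{}_j\mu_\XX^{\wedge}(R)&=\langle[3,5]\mid\HH_j(\XX_R)\rangle.
\end{align*}
At an odd endpoint the feature is \emph{killed}: it bounds in the next slice. At an even endpoint it \emph{ceases to exist}: it survives in the slice but does not reach the next level set.

The parametrized homology of $\XX$ is \emph{well defined} if these functions of $R$ are finite r-measures for all $j$. It is then the collection of their diagrams $\Dgm_j^{*}(\XX)$, where $*\in\{\dd,\vee,\wedge,\uu\}$. Using $\rH_j$ in place of $\HH_j$ gives the functions ${}_j\widetilde\mu_\XX^{*}$ and the \emph{reduced} parametrized homology $\rDgm_j^{*}(\XX)$.

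\begin{Example}\label{cup}
Let $X=\{(x,t)\in\RR^2\times\RR : |x|^2+t^2=1,\ t\ge0\}$ be a hemisphere, parametrized by $t$, and let $a<0<b<c<1<d$. Then $\HH_0(\XX_R)\cong\II[2,6]$. The circle $X_b$ is essential in the band $X_a^b$, while the homologous circle $X_c$ bounds in the cap $X_c^d$. Hence $\HH_1(\XX_R)\cong\II[2,5]$.
\end{Example}

\section{Parametrized Alexander Duality}

The only duality we use is the classical one, in a fixed Euclidean space.

\begin{Theorem}[Alexander Duality]\label{classical}
For each compact, locally contractible set $K\subset\RR^m$ and each integer $j$ there is an isomorphism
\[
\HH^j(K)\cong\rH_{m-j-1}(\RR^m\setminus K).
\]
If $L\subset K$ are two such sets, the restriction $\HH^j(K)\to\HH^j(L)$ corresponds to the map induced by the inclusion $\RR^m\setminus K\subset\RR^m\setminus L$.
\end{Theorem}

See \cite[Section VI.8]{Bredon} or \cite[Theorems 36.1 and 37.1]{Miller}, where the natural isomorphism is written $\check{\HH}^j(K)\cong\HH_{m-j}(\RR^m,\RR^m\setminus K)$. The form above follows from the boundary isomorphism of the pair and the natural isomorphism $\check{\HH}^j(K)\to\HH^j(K)$ \cite[proof of Theorem 3.44]{Hatcher}. We also recall that such a set $K$ has finite-dimensional homology \cite[Theorem A.7 and Corollary A.8]{Hatcher}.

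From now on $E=\RR^n\times\RR$, and subsets of $E$ are parametrized by $p(x,t)=t$.

\begin{Theorem}[{Kali\v{s}nik \cite[Theorem 3.2]{K}}]\label{main}
Let $n\ge2$, let $X\subset E$ be a compact set whose level sets and slices are all locally contractible, and put $Y=E\setminus X$. If the parametrized homology of $\XX=(X,p|_X)$ is well defined, then so is the reduced parametrized homology of $\YY=(Y,p|_Y)$, and for $0\le j\le n-1$,
\begin{align*}
\rDgm_{n-j-1}^{\dd}(\YY)&=\Dgm_j^{\uu}(\XX), &
\rDgm_{n-j-1}^{\vee}(\YY)&=\Dgm_j^{\wedge}(\XX),\\
\rDgm_{n-j-1}^{\uu}(\YY)&=\Dgm_j^{\dd}(\XX), &
\rDgm_{n-j-1}^{\wedge}(\YY)&=\Dgm_j^{\vee}(\XX).
\end{align*}
\end{Theorem}

We prepare the proof with one lemma for each of the two operations. Neither involves duality.

\begin{Lemma}[Cutting]\label{cut}
Let $U\subset E$ be open and let $s\le t$. The decomposition $U=U_{\le t}\cup U_{\ge s}$ has a reduced Mayer--Vietoris sequence. Its connecting map
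\[
\Delta_s^t\colon\rH_{q+1}(U)\to\rH_q(U_s^t)
\]
sends the class of a cycle $z'+z''$, with $z'$ in $U_{\le t}$ and $z''$ in $U_{\ge s}$, to $[\partial z']$. It commutes with the maps induced by enlarging $U$ or $[s,t]$.
\end{Lemma}

\begin{proof}
For a closed interval $I$, let $N_I$ be the set of points $(x,u)$ such that the closed segment from $(x,u)$ to the nearest point of $\{x\}\times I$ lies in $U$. This segment is compact and varies continuously, so $N_I$ is open. Sliding along the segments deformation retracts $N_I$ onto $U_I$. The open sets $N_{(-\infty,t]}$ and $N_{[s,\infty)}$ have union $U$ and intersection $N_{[s,t]}$, so their Mayer--Vietoris sequence is the one required. It is natural because all three sets grow with $U$ and with $[s,t]$.
\end{proof}

We abbreviate $\Delta_t^t$ to $\Delta_t$. For $s\le t$ define the large complements
\[
\Omega(s,t)=E\setminus X_s^t,\qquad \Omega(t)=\Omega(t,t)=E\setminus X_t .
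\]
The open set $\Omega(s,t)$ coincides with $Y$ over $[s,t]$ and with $E$ elsewhere. It is contained in both $\Omega(s)$ and $\Omega(t)$.

\begin{Lemma}[Coning]\label{cone}
Let $q\ge0$.
\begin{enumerate}
\item[\textup{(i)}] For every $t$, the map $\Delta_t\colon\rH_{q+1}(\Omega(t))\to\rH_q(Y_t)$ is an isomorphism.
\item[\textup{(ii)}] For $s<t$, with $i_s$ and $i_t$ induced by inclusion, the following sequence is exact:
\[
\rH_{q+1}(\Omega(s,t))\xrightarrow{\ (\Delta_s,\Delta_t)\ }\rH_q(Y_s)\oplus\rH_q(Y_t)\xrightarrow{\ i_s-i_t\ }\rH_q(Y_s^t).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For $s\le t$, each of $A=\Omega(s,t)_{\le s}$ and $B=\Omega(s,t)_{\ge t}$ is an open half-space together with part of its boundary. It is therefore star-shaped about any point of that open half-space, and has zero reduced homology. With $s=t$, Lemma~\ref{cut} gives (i).

In (ii), naturality gives $i_s\Delta_s=\Delta_s^t=i_t\Delta_t$, so the composite is zero. Conversely, let $\alpha$ and $\beta$ be reduced $q$-cycles in $Y_s$ and $Y_t$ with $\beta-\alpha=\partial w$ for a chain $w$ in $Y_s^t$. Cone them off: choose chains $u$ in $A$ and $v$ in $B$ with $\partial u=\alpha$ and $\partial v=\beta$. Then $z=u+w-v$ is a cycle in $\Omega(s,t)$, and
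\[
\Delta_s[z]=[\partial u]=[\alpha],\qquad \Delta_t[z]=[\partial(u+w)]=[\beta].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a rectangle $R$ and a degree $q\ge0$. Put $j=n-q-1$ and
\[
\VV=\HH^j(\XX_R),\qquad \WW=\rH_q(\YY_R),
\]
with terms $V_1,\dots,V_7$ and $W_1,\dots,W_7$. (If $j<0$, then $\VV=0$.) Since $\VV$ is the linear dual of the finite-dimensional module $\HH_j(\XX_R)$, these two have the same interval multiplicities.

Theorem~\ref{classical} in $E=\RR^{n+1}$, followed by Lemma~\ref{cone}(i), gives
\[
\HH^j(X_t)\cong\rH_{q+1}(\Omega(t))\cong\rH_q(Y_t).
\]
Use this to identify $V_k$ with $W_k$ for odd $k$. Theorem~\ref{classical} also identifies $\HH^j(X_s^t)$ with $\rH_{q+1}(\Omega(s,t))$. By naturality of duality and of cutting for the inclusions of $\Omega(s,t)$ in $\Omega(s)$ and $\Omega(t)$, the restrictions from $X_s^t$ to $X_s$ and $X_t$ become the maps $\Delta_s$ and $\Delta_t$. So Lemma~\ref{cone}(ii) says that for even $k$ the pushout of
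\[
V_{k-1}\xleftarrow{\ f\ }V_k\xrightarrow{\ g\ }V_{k+1},
\qquad\text{that is,}\qquad
(V_{k-1}\oplus V_{k+1})\big/\{(fv,-gv):v\in V_k\},
\]
is embedded in $W_k$ by $i_s+i_t$.

Let $P\VV$ be the zigzag module obtained from $\VV$ by replacing each even term with this pushout. We have shown that $P\VV$ is a submodule of $\WW$ containing all the odd terms. Choose a vector space complement to it in each even term. No arrow of $\WW$ leaves an even position, so these complements are submodules, and
\begin{equation}\label{split}
\WW\cong P\VV\oplus\bigl(\text{a sum of modules $\II[k,k]$ with $k$ even}\bigr).
\end{equation}

The construction $P$ preserves direct sums, so it suffices to compute it on interval modules. Up to mirror image, only the following pushouts occur:
\[
\begin{array}{c|c|c|c|c}
V_{k-1}\leftarrow V_k\to V_{k+1} & \kk\leftarrow\kk\to\kk & \kk\leftarrow\kk\to0 & \kk\leftarrow0\to0 & 0\leftarrow V_k\to0\\ \hline
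\text{after applying }P & \kk\to\kk\leftarrow\kk & \kk\to0\leftarrow0 & \kk\to\kk\leftarrow0 & 0\to0\leftarrow0
\end{array}
\]
Here all maps $\kk\to\kk$ are identities. Thus $P$ sends an interval module to an interval module (or zero) with the same odd terms. On the four intervals with odd positions $\{3,5\}$, it deletes each of the positions $2$ and $6$ if present and adds it if absent:
\[
[2,5]\leftrightarrow[3,6],\qquad [2,6]\leftrightarrow[3,5].
\]
By \eqref{split}, therefore,
\begin{equation}\label{counts}
\begin{aligned}
{}_q\widetilde\mu_\YY^{\dd}(R)&={}_j\mu_\XX^{\uu}(R), &\qquad
{}_q\widetilde\mu_\YY^{\vee}(R)&={}_j\mu_\XX^{\wedge}(R),\\
{}_q\widetilde\mu_\YY^{\uu}(R)&={}_j\mu_\XX^{\dd}(R), &
{}_q\widetilde\mu_\YY^{\wedge}(R)&={}_j\mu_\XX^{\vee}(R).
\end{aligned}
\end{equation}
As functions of $R$, the right-hand sides are finite r-measures: by hypothesis when $j\ge0$, and because they vanish when $j<0$. Hence the left-hand sides are finite r-measures for every $q\ge0$, and the corresponding diagrams are equal.
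\end{proof}

\begin{Remark}
The proof applies unchanged when $n=1$. Also, the identities \eqref{counts} were obtained without assuming that the parametrized homology of $\XX$ is well defined.
\end{Remark}

\begin{Example}
Return to the hemisphere of Example~\ref{cup}. The identities \eqref{counts} predict a summand $\II[3,5]$ in $\rH_1(\YY_R)$ and a summand $\II[3,6]$ in $\rH_0(\YY_R)$. The first is generated by a loop around the outside of the hemisphere, which bounds in both $Y_a^b$ and $Y_c^d$. The second is generated by the difference $\beta$ of two points of $Y_b$, one inside the circle $X_b$ and one outside. The cap keeps the inside and outside apart in $Y_c^d$, whereas in $Y_a^b$ the cycle $\beta$ bounds a path $w$ passing around the rim. Coning $\beta$ to a point beyond level $b$ closes $w$ to a loop that links the band $X_a^b$. This loop is the cycle $z$ in the proof of Lemma~\ref{cone}, and it is Alexander dual to a generator of $\HH^1(X_a^b)$.
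\end{Example}

\end{document}
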